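\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{{\bf Keeping Dr.~Koide's formula on shell}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koide's formula holds for pole masses, whereas flavor models constrain running masses, and the QED logarithm between the two amounts to 230 standard deviations. The known remedies add family gauge bosons whose coupling must be adjusted to 0.4\%. We show that a seesaw lepton with a loop-generated mass supplies the opposite logarithm. In a renormalizable, anomaly-free model with only the Standard Model gauge group, the QED shift then cancels to within 1.5\% at leading-logarithmic accuracy, with no coupling adjusted, for any flavor scale from $10^{13}$ to $10^{17}$~GeV. In a variant with a mirror photon, the cancellation at order $\alpha$ is an identity in the electroweak couplings. If the weak scale is a free parameter, no heavy physics can extend such an identity to order $\alpha^2$. The tree-level relation is taken as an input.
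\end{abstract}

\section*{A short history of one logarithm}

Koide's formula \cite{koide} for the charged lepton masses is
\begin{equation}\label{K}
K\equiv\frac{m_e+m_\mu+m_\tau}{(\sqrt{m_e}+\sqrt{m_\mu}+\sqrt{m_\tau})^2}=\frac23 .
\end{equation}
It gives $m_\tau=1776.97$~MeV, against a measured $1776.93\pm0.09$~MeV \cite{pdg}. In their 2005 review, Rivero and Gsponer \cite{rg} proposed to read it as a relation among more basic quantities, the \emph{gims} $\gimel_j$, with $m_j=\gimel_j^2$. They reported the formula to be radiatively stable and left the matter there.

A year later it was clear that this stability falls far short of the experimental precision \cite{running}. At one loop the pole masses and the running Yukawa couplings $y_j$ are related by
\begin{equation}\label{qed}
\ln m_j=\ln y_j-\frac{3\alpha}{2\pi}\ln m_j+{\rm const},
\end{equation}
where ``const'' will always mean independent of the family $j$. Small changes of the masses give
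\begin{equation}\label{w}
\delta\ln K=\sum_j w_j\,\delta\ln m_j,\qquad
w_j=\frac{m_j}{\sum_k m_k}-\frac{\sqrt{m_j}}{\sum_k\sqrt{m_k}} .
\end{equation}
The weights $(w_e,w_\mu,w_\tau)=(-0.0132,-0.1373,0.1505)$ add up to zero, and
$$L\equiv\sum_j w_j\ln m_j=0.495 .$$
If the Yukawa couplings obey Eq.~(\ref{K}), the photon therefore lowers $\ln K$ by $3\alpha L/2\pi=1.75\times10^{-3}$. This lowers the predicted tau mass by 20.6~MeV, which is 230 times its error. A theory of gims has to cancel this shift to about 0.4\%.

Sumino \cite{sumino} found the first way to do so. He gauged a $U(3)$ family symmetry whose bosons have masses proportional to the gims, and their loops cancel the logarithm in Eq.~(\ref{qed}) if $\alpha_{\rm fam}=4\alpha$. His model is an effective theory in which the anomalies are assumed to be cancelled by further fermions. He speculated that the value of $\alpha_{\rm fam}$ comes from unification with $SU(2)_L$ at $10^2$--$10^3$~TeV, a scale that had to be right within a factor of three. Koide and Yamashita \cite{ky} gave an anomaly-free version with an approximate cancellation, and Koide \cite{k17} made that cancellation complete. All these models need family gauge bosons with an adjusted coupling. More recent work has dealt mainly with textures and new sum rules \cite{recent}.

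We keep Sumino's idea that heavy, family-dependent thresholds should supply the missing logarithm, and we obtain it without family gauge bosons. As in his letter and in Refs.~\cite{ky,k17}, we assume that a scalar potential has produced three gims with
\begin{equation}\label{hyp}
\sum_j\gimel_j^2=\frac23\Big(\sum_j\gimel_j\Big)^2,
\end{equation}
and ask whether the pole masses inherit this relation.

\section*{From gims to pole masses}

The ingredients are familiar: a seesaw for the charged leptons \cite{k90}, a Froggatt--Nielsen chain \cite{fn}, and a fermion mass generated by a loop of parity-odd fields \cite{radiative}. The new step is to put the loop-generated mass in the \emph{denominator} of the seesaw.

{\bf The model}. Fix an integer $n\ge1$. To each family $(\ell,e_R)$ we add
\begin{itemize}
\item a complex gauge-singlet scalar $\Phi_j$;
\item Dirac fermions $N^1,\dots,N^{2n-1}$ and $E$, with the gauge charges of $e_R$;
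\item Dirac fermions $F$ and $G$, in a common gauge representation of dimension $d$, to be chosen in the next section.
\end{itemize}
There is also one complex scalar $S$, shared by all families and without vacuum value, such that $\bar ESF$ is gauge invariant. The new fermions are vector-like, so there are no gauge anomalies.

We impose the three lepton numbers, the permutations of the families, and a parity under which only $S$, $F$ and $G$ are odd. Each family also has a global charge $X$, equal to one for $\Phi_j$, zero for $S$ and the Higgs doublet $H$, and given for the fermions by
$$
\begin{array}{c|ccccc}
 & e_R & N^a_L,\,N^a_R & E_L,\,F_R & F_L,\,G_R & G_L,\,E_R,\,\ell\\ \hline
X & 0 & a & 2n & 2n+1 & 2n+2
\end{array}
$$
The lepton numbers allow only bilinears $\bar\psi_L\psi_R$ within one family. A bare mass, or a coupling to $H$ or $S$, requires equal values of $X$. A coupling to $\Phi_j$ requires them to differ by one. With $N^0_R\equiv e_R$ and $N^{2n}_L\equiv E_L$, the most general renormalizable mass and Yukawa terms of each family are then
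\begin{align}\label{lag}
-{\cal L}={}& y\,\bar\ell HE_R
+\sum_{a=1}^{2n}h_a\Phi\,\bar N^a_LN^{a-1}_R
+\sum_{a=1}^{2n-1}\Lambda_a\bar N^a_LN^a_R
+\sum_{a=1}^{2n-2}h'_a\Phi^*\bar N^a_LN^{a+1}_R \nonumber\\
&+\lambda_1\bar E_LSF_R+f_1\Phi\,\bar F_LF_R+\kappa\,\bar F_LG_R
+f_2\Phi\,\bar G_LG_R+\lambda_2\bar G_LS^\dagger E_R+{\rm h.c.}
\end{align}
The coefficients are the same in all families. Neither a direct coupling $\bar\ell He_R$ nor a tree-level mass $\bar E_LE_R$ is allowed.

We treat the $\Phi_j$ as backgrounds. Since they are gauge singlets, their quanta decouple when their Yukawa and scalar couplings are small. Phases play no role below, so all parameters stand for their moduli. We define the gims and the heavy thresholds by
\begin{equation}\label{gim}
\gimel_j\propto|\Phi_j|^n,\qquad M_j=\sqrt{f_1f_2}\,|\Phi_j| .
\end{equation}
We take $M_j<\Lambda_a$, and neglect relative corrections that are, up to logarithms, of order
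\begin{equation}\label{small}
\frac{|h^{(\prime)}_a\Phi_j|^2}{\Lambda_b^2},\qquad
\frac{\kappa^2}{M_j^2},\qquad \frac{m_S^2}{M_j^2},\qquad
\frac{\lambda_{1,2}^2}{16\pi^2}.
\end{equation}
These quantities need only be small. Numerical values are given later.

{\bf The numerator}. Integrating out the $N^a$ gives a mixing term $\Delta_j\bar E_Le_R$, with
\begin{equation}\label{delta}
\Delta_j=\frac{\prod_a h_a}{\prod_a\Lambda_a}\,|\Phi_j|^{2n}\propto\gimel_j^2 .
\end{equation}
The thresholds $\Lambda_a$ are common to all families, so gauge corrections multiply the three $\Delta_j$ by a common factor.

{\bf The denominator}. The mass of $E$ arises from the loop formed by $S$ and the fermion line $E_L\to F\to G\to E_R$. With $M_F=f_1|\Phi_j|$, $M_G=f_2|\Phi_j|$ and $u=\ln(f_1/f_2)$, the Euclidean integral is
\begin{equation}\label{loop}
M_E^{(0)}=\int\!\frac{d^4p}{(2\pi)^4}\,
\frac{d\,\lambda_1\lambda_2\,\kappa\,M_FM_G}{p^2(p^2+M_F^2)(p^2+M_G^2)}
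=\frac{d\,\lambda_1\lambda_2\,\kappa}{16\pi^2}\,\frac{u}{\sinh u}.
\end{equation}
It converges at both ends and is dominated by $p\sim M_j$, yet its value does not depend on $j$. The families differ only in the scale at which this mass is generated.

The gauge correction to Eq.~(\ref{loop}) comes from two-loop diagrams. Its family dependence is nevertheless fixed by one-loop running, much as in Ref.~\cite{gr}. For a fermion $\psi$, put $\alpha_\psi=\sum_i C_i(\psi)\,\alpha_i$, where $C_i$ is the quadratic Casimir, or the squared charge, for the $i$-th gauge factor. Any mass or Yukawa coupling $c$ that joins $\psi_L$ to $\psi_R$ has the gauge running \cite{mv}
\begin{equation}\label{rge}
\frac{d\ln c}{d\ln Q}=-\frac{3}{4\pi}\,(\alpha_{\psi_L}+\alpha_{\psi_R}).
\end{equation}
Thus $u$ does not run. Above and below the threshold we have, respectively,
\begin{equation}\label{two}
\frac{d\ln(\lambda_1\lambda_2\kappa)}{d\ln Q}=-\frac{3}{2\pi}(\alpha_E+2\alpha_F)+\frac{y^2}{16\pi^2},
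\qquad
\frac{d\ln M_E}{d\ln Q}=-\frac{3}{2\pi}\alpha_E+\frac{y^2}{16\pi^2}.
\end{equation}
The $y^2$ terms come from the wave function of $E_R$, and scalar quartic couplings do not enter at this order.

In the limit (\ref{small}), the matching correction to Eq.~(\ref{loop}) can depend on the masses only through $u$ and $Q/M_j$. Its dependence on $Q$ must make up the difference between the two equations (\ref{two}). Hence
\begin{equation}\label{match}
M_{E,j}(Q)=M_E^{(0)}(Q)\Big[1+\frac{3\alpha_F}{\pi}\ln\frac{Q}{M_j}+{\rm const}\Big].
\end{equation}
Matching at $Q=M_j$ and running down to a common scale sums the leading logarithms:
\begin{equation}\label{ME}
\ln M_{E,j}={\rm const}-\frac{3}{\pi}\int^{M_j}\alpha_F(Q)\,\frac{dQ}{Q}.
\end{equation}

The loop is essential here. In a tree-level chain, each heavy fermion contributes two couplings and one inverse mass, and its $\alpha_\psi$ drops out by Eq.~(\ref{rge}). In Eq.~(\ref{loop}) the momentum integral has removed the inverse masses.

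{\bf The pole masses}. The field $E_L$ pairs with $M_{E,j}E_R+\Delta_je_R$. The orthogonal combination is the light lepton, and its Yukawa coupling is
\begin{equation}\label{seesaw}
y_j=\frac{y\,\theta_j}{\sqrt{1+\theta_j^2}},\qquad \theta_j=\frac{\Delta_j}{M_{E,j}} .
\end{equation}
The three $E$ leptons are degenerate at lowest order, so their own thresholds add no family dependence at this accuracy. Below the weak scale, the logarithm in Eq.~(\ref{qed}) sums to $-(3/2\pi)\int^{m_j}\alpha(m)\,dm/m$.

By Eq.~(\ref{gim}), $M_j\propto m_j^{1/2n}$ at lowest order. We can therefore substitute $Q(m)=M_\tau(m/m_\tau)^{1/2n}$ in Eq.~(\ref{ME}). Combining it with Eqs.~(\ref{delta}) and (\ref{seesaw}) gives
\begin{equation}\label{main}
\ln\frac{m_j}{\gimel_j^2}={\rm const}
+\frac{3}{2\pi}\int^{m_j}\big[A(m)-\alpha(m)\big]\frac{dm}{m}-\frac{\theta_j^2}{2},
\qquad A(m)\equiv\frac{\alpha_F(Q(m))}{n}.
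\end{equation}
The weights of Eq.~(\ref{w}) turn the integral into the normalized average
\begin{equation}\label{avg}
\bar f=\frac1L\Big[\,w_\tau\int_{m_\mu}^{m_\tau}f\,\frac{dm}{m}
+|w_e|\int_{m_e}^{m_\mu}f\,\frac{dm}{m}\Big],
\end{equation}
in which the two intervals carry weights 0.858 and 0.142.

We conclude that, \emph{if the gims obey Eq.~(\ref{hyp}), then to leading-logarithmic accuracy the pole masses obey}
\begin{equation}\label{result}
\ln\frac{3K}{2}=\frac{3L}{2\pi}\,(\bar A-\bar\alpha)-\frac{w_\tau}{2}\,\frac{y_\tau^2}{y^2}.
\end{equation}
The new term always has the sign opposite to that of the photon. It contains none of the couplings $h_a$, $h_a'$, $f_{1,2}$, $\lambda_{1,2}$ or $\kappa$, except through the positions of the thresholds. The last term is the small seesaw correction already noted by Sumino \cite{sumino}.

\section*{Two origins for the cancellation}

{\bf Electroweak bosons}. Let the gauge group be that of the Standard Model. Take $F$ and $G$ to be ordinary lepton doublets, so that $S$ is an inert Higgs doublet, and take $n=3$. Then
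\begin{equation}\label{A}
A=\frac13\Big(\frac34\alpha_2+\frac14\alpha_Y\Big)=\frac{\alpha_2}{4}+\frac{\alpha_Y}{12}.
\end{equation}
The first term falls with the scale and the second rises, so $A$ has a broad minimum. We now show that this minimum lies almost at $\bar\alpha$. The couplings vary little over the range of Eq.~(\ref{avg}), so we may average their inverses.

The running $1/\alpha$ equals 137.0, 135.9 and 133.5 at $m_e$, $m_\mu$ and $m_\tau$ \cite{pdg}. Its mean over the lower interval is 136.5. Over the upper interval it is concave in $\ln m$, because the slope steepens as hadrons enter. Its mean there lies between the chord value 134.7 and the value 135.3 obtained from leptons alone. Thus
\begin{equation}\label{abar}
1/\bar\alpha=135.2\pm0.3 .
\end{equation}

For the heavy side we start from $1/\alpha_2=29.58$ and $1/\alpha_Y=98.37$ at $M_Z$ \cite{pdg}, and use $d\alpha_i^{-1}/d\ln Q=-b_i/2\pi$. The Standard Model has $(b_2,b_Y)=(-19/6,\,41/6)$, which gives 31.95 and 93.26 at 10~TeV. We put $S$ and the three $E$ leptons at that scale, above which $(b_2,b_Y)=(-3,\,11)$.

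The average of $\ln(m/m_\tau)$ is $-1.99$, so the mean heavy scale is $M\equiv M_\tau e^{-1.99/6}$. Each pair $F,G$ adds $4/3$ to both $b_i$ above its own threshold. The averages of $\ln(m/m_e)$ and of the positive part of $\ln(m/m_\mu)$ are 6.16 and 1.21. These thresholds therefore lower both inverse couplings by $(2/3\pi)(6.16+1.21)/6=0.26$. With $s=\ln(M/10~{\rm TeV})$,
\begin{equation}\label{run}
\frac1{\bar\alpha_2}=31.69+\frac{3s}{2\pi},\qquad
\frac1{\bar\alpha_Y}=93.00-\frac{11s}{2\pi}.
\end{equation}
The combination $I=11/\bar\alpha_2+3/\bar\alpha_Y=627.6$ does not depend on $M$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{min}
\bar A\ \ge\ \frac{(\sqrt{11}+1)^2}{4I}=\frac1{134.7},
\end{equation}
with equality near $M=10^{15}$~GeV. Since $\bar A$ is convex in $s$, its maximum on an interval is reached at an endpoint. The endpoint values in Table~1, together with Eqs.~(\ref{abar}) and (\ref{min}), give our main result:
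\begin{equation}\label{plateau}
0<\frac{\bar A-\bar\alpha}{\bar\alpha}\le 1.5\%
\qquad\mbox{for all}\qquad 10^{13}~{\rm GeV}\le M\le10^{17}~{\rm GeV}.
\end{equation}
For comparison, the quantity $\alpha_2/4$ of Sumino's unification scenario stays within 1.5\% of $\bar\alpha$ for less than one decade. The choice of 10~TeV is not critical either. Differentiating Eq.~(\ref{A}) shows that, over this range, a factor $e$ in $M_E$ changes $\bar A$ by less than 0.5\%, and a factor $e$ in $m_S$ by less than 0.1\%.

With $y_\tau\simeq0.0102$, Eq.~(\ref{result}) becomes
\begin{equation}\label{mtau}
m_\tau=\Big[\,1776.97+20.6\,\frac{\bar A-\bar\alpha}{\bar\alpha}-\frac{0.092}{y^2}\,\Big]~{\rm MeV}.
\end{equation}
Table~1 uses $y=0.6$, which remains perturbative up to $10^{18}$~GeV.

\begin{table}
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
\rule{0mm}{5mm}$M$ [GeV] & $1/\bar\alpha_2$ & $1/\bar\alpha_Y$ & $1/\bar A$ & $m_\tau$ [MeV]\\
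\hline
\rule{0mm}{5mm}$10^{13}$ & 41.58 & 56.72 & 133.7 & 1776.95\\
$10^{14}$ & 42.68 & 52.69 & 134.4 & 1776.83\\
$10^{15}$ & 43.78 & 48.66 & 134.7 & 1776.79\\
$10^{16}$ & 44.88 & 44.63 & 134.4 & 1776.83\\
$10^{17}$ & 45.98 & 40.60 & 133.5 & 1776.97\\
\hline
\multicolumn{4}{|l|}{\rule{0mm}{5mm}without cancellation} & 1756\\
\multicolumn{4}{|l|}{experiment} & $1776.93\pm0.09$\\
\hline
\end{tabular}
\end{center}
\caption{The tau mass implied by Eq.~(\ref{hyp}) at leading-logarithmic accuracy, for $M_E=m_S=10$~TeV, $y=0.6$ and $1/\bar\alpha=135.2$.}
\end{table}

It remains to check the conditions (\ref{small}). The least favorable case for the loop is $M=10^{13}$~GeV. There, $\kappa=10^{-2}M_e$ and $\lambda_1=\lambda_2\simeq5\times10^{-3}$ give $M_E\simeq10$~TeV for $f_1=f_2$. The required $\Delta_\tau\simeq170$~GeV follows from $\Lambda_a=10^{18}$~GeV and $h_a|\Phi_\tau|/\Lambda_a\simeq2\times10^{-3}$. For $h'_a\le h_a$, each of the terms (\ref{small}) then changes $\ln K$ by about $2\times10^{-6}$ or less. The experimental error is $8\times10^{-6}$.

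Two cautions apply. First, we chose the doublet and the integer $n=3$ because they work, so Eq.~(\ref{plateau}) is a numerical property of the measured electroweak couplings. The gain is that no continuous parameter of the new sector has to be finely adjusted.

Second, we have not computed the next-to-leading logarithms. Their natural size is about 1\% of $A$. For instance, doubling the scale in only one of the two terms of Eq.~(\ref{A}) changes $A$ by about 0.6\%. The agreement in Table~1 is thus better than the calculation guarantees. What it shows is that a discrepancy of 21~MeV is reduced to a few tenths of an MeV over four decades of $M$.

\medskip
{\bf A mirror photon}. The equality $A=\alpha$ can also follow from a symmetry. Double the whole theory, with an exchange symmetry between the two copies \cite{mirror}. Break this symmetry only softly, so that the mirror weak scale $v'$ is much larger than the $M_j$. Take $n=1$, and let $F$ and $G$ carry mirror hypercharge $-1$ and no other gauge charge. The mirror images have their own lepton numbers and charges $X$, so Eq.~(\ref{lag}) is unchanged.

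Below $v'$, the fermions $F$ and $G$ couple only to the mirror photon. The exchange symmetry gives it the coupling $g^2g'^2/(g^2+g'^2)=e^2$ at lowest order. A kinetic mixing $\epsilon$ of the two hypercharges alters this only at order $\epsilon^2$, because $F$ carries just one of the two charges. Hence
\begin{equation}\label{identity}
A=\alpha\,\big[1+O(\alpha)+O(\epsilon^2)\big].
\end{equation}
Up to $\epsilon^2$ and the terms (\ref{small}), \emph{the order-$\alpha$ correction to both mass ratios vanishes identically in $g$ and $g'$}. The condition that had to be imposed on $\alpha_{\rm fam}$ in Refs.~\cite{sumino,ky,k17} is here replaced by a symmetry.

The $O(\alpha)$ term in Eq.~(\ref{identity}) contains large logarithms, such as $\ln(v'/v)$, and can reach tens of percent. Fitting the data in this variant would still require a choice of mass ratios. The electroweak version is therefore the practical one.

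\section*{Further remarks}

{\bf Moving the weak scale}. Sumino remarked that some accident seems unavoidable, since the two logarithms arise at very different scales. Equation~(\ref{identity}) shows that it can be avoided at order $\alpha$. We now show that it cannot at order $\alpha^2$.

Consider any theory that reduces to the Standard Model below some scale far above the Higgs vacuum value $v$. Suppose that $v$ can be varied while the dimensionless couplings at that scale stay fixed, up to power corrections. This is the case whenever the Higgs mass term is a free parameter. Since $K$ is dimensionless, it depends only on the running couplings at $Q=v$:
$$\ln K=\ln K\big(y_j(v)\big)-\frac{3L}{2\pi}\,\alpha(v)+(\mbox{two loops}),
\qquad \frac1\alpha=\frac1{\alpha_2}+\frac1{\alpha_Y}.$$
Now differentiate with respect to $\ln v$. The family-dependent running of the $y_j$ is proportional to $y_j^2$, and contributes only $3w_\tau y_\tau^2/32\pi^2=1.5\times10^{-7}$. The derivative of the two-loop term is of three-loop order. Finally, $d\alpha/d\ln Q=(41/6-19/6)\,\alpha^2/2\pi$. Therefore
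\begin{equation}\label{nogo}
\frac{\partial\ln K}{\partial\ln v}
=-\frac{3\alpha L}{2\pi}\cdot\frac{11\alpha}{6\pi}+O(y_\tau^2)+(\mbox{three loops}).
\end{equation}
The first term is $-7.5\times10^{-6}$, whatever the heavy sector may be. Thus \emph{in no such theory is Koide's formula for pole masses a perturbative identity at order $\alpha^2$}, and the mirror variant reaches the highest possible order.

Moreover, $11\alpha/6\pi=0.43\%$. Light-quark effects at higher orders will modify this number. At the order considered, however, the electroweak model is about as sensitive to $M$ and $M_E$ as any model must be to $v$.

\medskip
{\bf Traces at low energy}. The electroweak model has no family gauge bosons to mediate flavor violation. It does contain three singlet leptons whose splittings are fixed. Setting $A\simeq\alpha$ in Eq.~(\ref{ME}) gives $M_{E,j}\propto m_j^{-3\alpha/2\pi}$, that is,
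\begin{equation}
M_{E,e}:M_{E,\mu}:M_{E,\tau}=1.029:1.010:1 .
\end{equation}
They mix with the left-handed leptons through an almost universal angle $yv/(\sqrt2M_E)$, with $v=246$~GeV. For the values of Table~1 this is 0.01, below the limits of about 0.02 found in Ref.~\cite{ewpt}.

\medskip
{\bf Quarks}. The six-quark sum of Ref.~\cite{rg} combines masses defined at different scales. The analogue of the exponent in Eq.~(\ref{qed}) is then $2\alpha_s/\pi\sim0.1$, and the analogue of $L$ is about 0.8. The radiative ambiguity is thus as large as the 5\% agreement reported there. Our construction needs $\theta_j\ll1$, so it does not extend to the top quark, and we make no claim about that sum.

\medskip
{\bf What remains open}. We have not derived Eq.~(\ref{hyp}). For $n=3$ and real vacuum values it reads $\sum\Phi_j^6=\frac23(\sum\Phi_j^3)^2$. This equation is invariant under a common phase and under the group $\Sigma(81)$ used by Ma \cite{ma}, and these can replace the three charges $X$ in the selection rules above. Alternatively, one can start from a potential that gives Koide's relation for three fields $\sigma_j$. The minimum of $a|\Phi_j|^4-b\,{\rm Re}(\sigma_j^*\Phi_j)$ then has $|\Phi_j|^3\propto|\sigma_j|$, although this potential omits other allowed terms.

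We have not explained why $H$ and $S$ are light, nor treated neutrino masses or cosmology. The coupling $y$ also drives the Higgs quartic coupling negative faster than in the Standard Model. A complete model needs a remedy such as a singlet threshold \cite{stab}, which is family-blind and does not enter Eq.~(\ref{main}).

\end{document}
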